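# Optimal estimation of nested Archimedean copulas in high dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The likelihood of a nested Archimedean copula can now be evaluated in thousands of dimensions. Simulations have long suggested that a large dimension even helps estimation: under known margins, the mean squared error appears to be proportional to $1/(nd)$. This work determines when and why this is so. Without any assumption on the generators, the minimax error in the supremum norm for the $k$-variate copula of a fork with $d_v$ children is shown to be of exact order $\sqrt{k/(nd_v)}+(\log n)/n$, for every tree. A nested copula with $p$ generators can be estimated in its entirety with error $\sqrt{p/n}$, whatever its dimension, and this is optimal if the number of levels is bounded. For classical families, the maximum likelihood estimator is shown to attain the optimal mean squared error $1/(nd_v)$ once $n$ exceeds a multiple of $\log d$. Under unknown margins the gain disappears, and the exact rate is $\min\{1,k/\sqrt n\}$.

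**Keywords.** Nested Archimedean copulas, minimax rates, high dimensions, likelihood-based inference.

**MSC2020.** 62H05, 62H12, 62G05, 62C20.

## 1 Introduction

Hierarchical dependence models are needed most when the number of variables is large. A standard example is the nested Archimedean copula with two levels,
$$C(\boldsymbol u)=C_0(C_1(\boldsymbol u_1),\dots,C_{d_0}(\boldsymbol u_{d_0})),\qquad C_s(\boldsymbol u_s)=\psi_s\Big(\sum_j\psi_s^{-1}(u_{sj})\Big).\tag{1}$$
The child copulas $C_s$ govern the dependence within groups, and the Archimedean copula $C_0$ governs the dependence between them. Deeper hierarchies are indexed by trees; see Section 2.

To make likelihood inference possible, Hofert et al. (2012) derived the densities of the classical Archimedean families, and Hofert and Pham (2013) treated nested copulas. Yang and Li (2026) evaluate the likelihood for arbitrary trees in polynomial time. How accurately such models can be estimated is much less understood. For $n$ observations in dimension $d$ with known margins, Hofert et al. (2012) found by simulation that the maximum likelihood estimator satisfies
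$$\mathrm{MSE}\propto\frac1{nd}.\tag{2}$$
This is surprising, because the $d$ components of an observation are strongly dependent. Hofert and Pham (2013, Section 5.2) saw the same effect for the child parameter of a nested Gumbel copula. Further simulations are in Hofert et al. (2013) and Embrechts and Hofert (2013).

To our knowledge, (2) has remained an empirical law. The existing theory keeps $d$ fixed, whether it concerns parameters (Okhrin et al. 2013; Perreault et al. 2024), nonparametric generators (Genest and Rivest 1993; Genest et al. 2011) or trees (Segers and Uyttendaele 2014; Górecki et al. 2017).

Our goal is a theory that is uniform in the dimension. It turns out that (2) does not require a parametric model, and that the relevant dimension at a fork $v$ of the tree is its number $d_v$ of children. We obtain the following minimax errors in the supremum norm over all generators, up to universal constants.

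| Target | Known margins | Unknown margins |
|---|---|---|
| $k$-variate copula of the fork $v$ | $\sqrt{k/(nd_v)}+(\log n)/n$ | $\min\{1,k/\sqrt n\}$ |
| Entire copula (1), non-degenerate children | $\min\{1,\sqrt{d_0/n}\}$ | $\min\{1,d/\sqrt n\}$ |

Section 2 introduces the model. Section 3 presents the estimators and the main result for arbitrary trees. Section 4 proves (2) and its nested version for the maximum likelihood estimator in classical families. Section 5 addresses unknown margins and unknown trees. The proofs are collected in the appendix.

## 2 Nested Archimedean copulas

A *generator* is a continuous function $\psi:[0,\infty]\to[0,1]$ with $\psi(0)=1$ and $\psi(\infty)=0$ that decreases strictly until it reaches zero. We write $\varphi=\psi^{-1}$, with $\varphi(0)=\inf\{t:\psi(t)=0\}$.

Let $\mathcal T$ be a rooted tree with leaves $1,\dots,d$. Its $p$ inner vertices are called *forks*. Each fork $v$ has $d_v\ge2$ children and carries a generator $\psi_v$. Assign $u_j$ to the leaf $j$, and assign $\psi_v(\sum_c\varphi_v(x_c))$ to a fork $v$ whose children have values $x_c$. The value at the root is $C(\boldsymbol u)$; see Joe (1997, p. 87).

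We denote by $\mathcal N(\mathcal T)$ the set of all such functions $C$ that are copulas. The subset $\mathcal N_\infty(\mathcal T)$ consists of those with completely monotone generators that satisfy the *sufficient nesting condition*: $(\varphi_v\circ\psi_w)'$ is completely monotone whenever the fork $w$ is a child of $v$.

Copulas in $\mathcal N_\infty(\mathcal T)$ have a *frailty representation*; see McNeil (2008) and Hofert (2011). The frailty of the root has the root generator as its Laplace transform. Given the frailty $V_v$, the subtrees of the children of $v$ are generated independently. For a child fork $w$ and a child leaf $j$,
$$\mathbb E[e^{-tV_w}\mid V_v]=\exp\big(-V_v\varphi_v(\psi_w(t))\big),\qquad U_j=\psi_v(E_j/V_v),\tag{3}$$
where the $E_j$ are independent standard exponential variables.

For $2\le k\le d_v$, let $A_{v,k}$ be the $k$-variate Archimedean copula generated by $\psi_v$. It is the margin of any $k$ leaves below distinct children of $v$. Let $q$ be the number of forks with at least one leaf as a child, and let $q_0$ be the number of forks all of whose children are leaves. Thus $1\le q_0\le q\le p$.

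Until Section 5, we observe independent $\boldsymbol U_1,\dots,\boldsymbol U_n\sim C$ and know $\mathcal T$. The *minimax risk* for a target $T=T(C)$ over a class $\mathcal C$ is
$$R_n(T,\mathcal C)=\inf_{\hat T}\sup_{C\in\mathcal C}\big(\mathbb E\|\hat T-T\|_\infty^2\big)^{1/2}.$$
The symbols $\lesssim$ and $\asymp$ hide universal constants only, and $\|Z\|_2=(\mathbb EZ^2)^{1/2}$.

## 3 Minimax rates under known margins

### 3.1 The basic idea

Consider a $d$-dimensional Archimedean copula with frailty $V$ and bivariate margin $A$. Given $V$, the components are independent with distribution function $G_V=\exp(-V\varphi)$, and
$$G_V(a)G_V(b)=G_V(A(a,b)).$$
Let $F_n$ be the empirical distribution function of all $nd$ entries. Let $S_n$ be the bivariate empirical distribution function, averaged over all ordered pairs of columns. Both fluctuate on the scale $n^{-1/2}$, since there are only $n$ frailties. However, $S_n(a,b)$ and $F_n(A(a,b))$ have the same conditional mean given the frailties, so their difference is only of order $(nd)^{-1/2}$. This suggests the estimator
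$$\hat A(a,b)=F_n^{-1}\big(S_n(a,b)\big).\tag{4}$$
It applies the empirical quantile function to the value of $S_n$, whereas the empirical copula applies it to the arguments.

A general result raises three challenges.

**Challenge 1.** Find a substitute for the frailties, which need not exist.

**Challenge 2.** Reduce the supremum over $[0,1]^d$ to a small set of points, at a cost that depends on neither dimension nor depth.

**Challenge 3.** Obtain the cancellation behind (4) uniformly on that set.

### 3.2 The tools needed: block sums, test points and symmetrization

Divide the coordinates into $q$ groups of sizes $m_1,\dots,m_q$, and write $\boldsymbol u=(\boldsymbol u_1,\dots,\boldsymbol u_q)$. For $\boldsymbol w\in[0,1]^q$, let $[\boldsymbol w]$ be the point whose $s$th group is $(w_s,1,\dots,1)$. Call a copula $C$ *groupwise Archimedean* if the margin $C_s$ of each group is Archimedean, with generator $\psi_s$, and
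$$C(\boldsymbol u)=C(\kappa_C\boldsymbol u),\qquad\text{where }\kappa_C\boldsymbol u=[C_1(\boldsymbol u_1),\dots,C_q(\boldsymbol u_q)].$$
For $m_s=1$, take $\psi_s(t)=e^{-t}$. Every $C\in\mathcal N(\mathcal T)$ is groupwise Archimedean if the leaves are grouped by their parents.

For $\boldsymbol U\sim C$, the variables $X_{sj}=\varphi_s(U_{sj})$ are almost surely positive and finite. For $\boldsymbol x\ge\boldsymbol0$,
$$\mathbb P(\boldsymbol X>\boldsymbol x)=L\Big(\sum_jx_{1j},\dots,\sum_jx_{qj}\Big),\qquad L(\boldsymbol t)=C([\psi_1(t_1),\dots,\psi_q(t_q)]).\tag{5}$$
A *block* is a set of at least two coordinates from one group. The next lemma solves Challenge 1.

**Lemma 3.1.** Let $C$ be groupwise Archimedean, and fix disjoint blocks. Let $\mathcal F$ be generated by the sums of $\boldsymbol X$ over these blocks and by the coordinates outside them. Then

1. given $\mathcal F$, the subvectors of $\boldsymbol U$ on the blocks are independent;
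2. for a block $B$ in group $s$, $\mathbb P(\boldsymbol U_B\le\boldsymbol u\mid\mathcal F)$ is unchanged if $\boldsymbol u$ is replaced by $(\psi_s(\sum_j\varphi_s(u_j)),1,\dots,1)$;
3. if $\boldsymbol\eta\ge\boldsymbol0$ and $\eta_s=0$ whenever $m_s=1$, then $L(\boldsymbol z)-L(\boldsymbol z+\boldsymbol\eta)$ is nonincreasing in $\boldsymbol z\ge\boldsymbol0$.

Let $J_s=\lfloor\log_2m_s\rfloor$. A *pattern of length* $\ell\in\{2,4,\dots,2^{J_s}\}$ is a vector $(a,\dots,a,b,\dots,b,1,\dots,1)\in[0,1]^{m_s}$ with $\ell/2$ copies of each of $a$ and $b$. A pattern of length one is $(a,1,\dots,1)$. The set $\mathcal P$ of *test points* consists of all $\boldsymbol u$ for which every $\boldsymbol u_s$ is a pattern. Challenge 2 is solved by the following inequality.

**Proposition 3.2.** If $C$ and $\tilde C$ are groupwise Archimedean for the same groups, then
$$\|C-\tilde C\|_\infty\le65\sup_{\boldsymbol u\in\mathcal P}|C(\boldsymbol u)-\tilde C(\boldsymbol u)|.$$

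Its proof starts from the local stability of Cauchy's equation, which goes back to Hyers (1941) and Skof (1983). Lemma 3.1 (3) then prevents the errors of different groups from accumulating.

Let $H_n$ be the empirical distribution function of the sample. Let $S_n(\boldsymbol u)$ be the average of $H_n(\pi\boldsymbol u)$ over all permutations $\pi$ of coordinates within groups. For $i\in\mathbb N_0$, call group $s$ *active at level* $i$ if $i<J_s$. Let $\mathcal P_i$ consist of the test points for which each $\boldsymbol u_s$ has length one or, in an active group, length $2^{J_s-i}$. For a groupwise Archimedean candidate $\tilde C$, put
$$\Delta_i(\tilde C)=\sup_{\boldsymbol u\in\mathcal P_i}|S_n(\boldsymbol u)-S_n(\kappa_{\tilde C}\boldsymbol u)|,\qquad\Delta_*(\tilde C)=\sup_{\boldsymbol w}|S_n([\boldsymbol w])-\tilde C([\boldsymbol w])|.$$
The next bounds solve Challenge 3.

**Proposition 3.3.** If the sample comes from a groupwise Archimedean copula $C$, then
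$$\|\Delta_i(C)\|_2\lesssim\sqrt{\frac q{2^in}},\qquad\|\Delta_*(C)\|_2\lesssim\sqrt{\frac qn}.$$

### 3.3 The main result

To estimate $A_{v,k}$, select one leaf below each child of $v$ and treat these $d_v$ columns as a single group, with $J=\lfloor\log_2d_v\rfloor$. Over all $d_v$-dimensional Archimedean copulas $\tilde A$, minimize
$$W_k(\tilde A)=\sum_{i:\,2\le2^{J-i}\le k}\Delta_i(\tilde A).$$
Let $\hat A_{v,k}$ be the $k$-variate margin of the minimizer.

To estimate $C$, group all leaves by their parents, and let $\hat C$ minimize
$$W(\tilde C)=\Delta_*(\tilde C)+\sum_{i\ge0}\Delta_i(\tilde C)$$
over $\mathcal N(\mathcal T)$. In both cases it suffices to attain the infimum within $1/n$. The criteria are Borel functions of the data and the generators, so such choices can be made universally measurable; see Bertsekas and Shreve (1978, Proposition 7.50).

**Theorem 3.4.** Let $\mathcal T$ be any tree, let $n\ge2$, and let $\mathcal C$ be either $\mathcal N(\mathcal T)$ or $\mathcal N_\infty(\mathcal T)$.

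1. For every fork $v$ and all $2\le k\le d_v$,
$$R_n(A_{v,k},\mathcal C)\asymp\sqrt{\frac k{nd_v}}+\frac{\log n}n.$$
2. For the entire copula,
$$\min\Big\{1,\sqrt{\frac{q_0}n}\Big\}\lesssim R_n(C,\mathcal C)\lesssim\min\Big\{1,\sqrt{\frac qn}\Big\}.$$

The upper bounds are attained by $\hat A_{v,k}$ and $\hat C$.

**Remark 3.5.**

1. For $k=2$, the law $\mathrm{MSE}\asymp1/(nd_v)$ holds over all generators precisely in the range $d_v\lesssim n/\log^2n$. No smoothness, strictness or nesting condition is needed. Further leaves below the children of $v$ do not improve the minimax rate.
2. Part (2) does not involve $d$. An Archimedean copula of any dimension can thus be estimated uniformly on $[0,1]^d$ with error $n^{-1/2}$. The general bound for the empirical distribution function is $\sqrt{d/n}$.
3. A tree with $l$ levels has $p\le lq_0$. The bounds in Part (2) therefore match if the number of levels is bounded. They also match for any tree with $q\lesssim q_0$. We do not determine the exact rate of Part (2) for long chains of forks.
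4. For $k=2$, the explicit estimator (4), applied to the selected columns, also attains the upper bound. We do not claim that the other minimizations can be carried out efficiently.

## 4 Example families and maximum likelihood

### 4.1 The classical families

We now let $\psi_v=\psi_{\theta_v}$ belong to one of the following families, and write $h(t)=(\partial_\theta\varphi_\theta)(\psi_\theta(t))$.

| Family | $\theta$ | $\psi_\theta(t)$ | Frailty | $h(t)$ |
|---|---|---|---|---|
| Ali–Mikhail–Haq | $(0,1)$ | $\frac{1-\theta}{e^t-\theta}$ | geometric | $-\frac{1-e^{-t}}{1-\theta}$ |
| Clayton | $(0,\infty)$ | $(1+t)^{-1/\theta}$ | $\Gamma(1/\theta,1)$ | $\frac1\theta(1+t)\log(1+t)$ |
| Frank | $(0,\infty)$ | $-\frac1\theta\log(1-(1-e^{-\theta})e^{-t})$ | logarithmic | $\frac1{e^\theta-1}-\frac{\psi_\theta(t)}{e^{\theta\psi_\theta(t)}-1}$ |
| Gumbel | $(1,\infty)$ | $\exp(-t^{1/\theta})$ | positive stable | $\frac1\theta t\log t$ |
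| Joe | $(1,\infty)$ | $1-(1-e^{-t})^{1/\theta}$ | Sibuya | $\frac1\theta(e^t-1)\log(1-e^{-t})$ |

For the first four families the tree is arbitrary. For Joe's family we assume $p=1$.

Let $\Theta^\circ\subset\mathbb R^p$ be the set of parameter vectors with $\theta_v<\theta_w$ whenever $w$ is a child fork of $v$. Let $\Theta\subset\Theta^\circ$ be compact with nonempty interior. The density $c_{\boldsymbol\theta}$ is positive and smooth on $\Theta^\circ\times(0,1)^d$. Constants $K$ and $c>0$ may depend on the family, on $\Theta$ and on the arrangement of the $p$ forks. They depend neither on $n$ nor on the numbers of leaves attached to the forks.

**Lemma 4.1.** For $\boldsymbol\theta,\boldsymbol\theta'\in\Theta$,

1. $\mathbb E_{\boldsymbol\theta}|\partial_{\theta_v}\log c_{\boldsymbol\theta}(\boldsymbol U)|^r\le K_rd_v^{r/2}$ for every even $r\ge2$;
2. $1-\int\sqrt{c_{\boldsymbol\theta}c_{\boldsymbol\theta'}}\ge c\min\{1,\max_vd_v(\theta_v-\theta_v')^2\}$.

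### 4.2 The maximum likelihood estimator

**Theorem 4.2.** Let $\hat{\boldsymbol\theta}$ maximize the full likelihood over $\Theta$. There are constants $c,K$ such that, for all $n\ge K\log d$ and every fork $v$,
$$\frac c{nd_v}\le\inf_{\tilde\theta_v}\sup_{\boldsymbol\theta\in\Theta}\mathbb E_{\boldsymbol\theta}(\tilde\theta_v-\theta_v)^2\le\sup_{\boldsymbol\theta\in\Theta}\mathbb E_{\boldsymbol\theta}(\hat\theta_v-\theta_v)^2\le\frac K{nd_v}.$$

For $p=1$, this proves (2) for all five families, in dimensions up to exponential in $n$. For the copula $C_0(u_1,C_1(u_2,\dots,u_d))$ studied by Hofert and Pham (2013), it gives the order $1/(nd)$ for $\theta_1$ and the order $1/n$ for $\theta_0$.

## 5 Unknown margins and unknown trees

Suppose now that the sample has copula $C$ and unknown continuous margins. Define $R_n^*$ like $R_n$, with the supremum also taken over the margins.

**Theorem 5.1.**

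1. In the setting of Theorem 3.4,
$$R_n^*(A_{v,k},\mathcal C)\asymp\min\{1,k/\sqrt n\},\qquad R_n^*(C,\mathcal C)\asymp\min\{1,d/\sqrt n\}.$$
The empirical copula attains both rates.
2. In the setting of Section 4 with $p=1$, every estimator of $\theta$ has maximal mean squared error at least $c/n$, for all $d$.

The law (2) thus fails for every method based on pseudo-observations. Uniformly consistent estimation of an entire Archimedean copula requires $n/d^2\to\infty$ under unknown margins, but only $n\to\infty$ under known margins.

**Remark 5.2.** Knowledge of the tree matters much less, as the usual comparison of triples shows; see Segers and Uyttendaele (2014) and Górecki et al. (2017). Suppose that Kendall's tau increases by at least a known $\delta>0$ from each fork to each of its child forks. For distinct leaves $j,l,m$, we have $\tau_{jl}-\tau_{jm}\ge\delta$ if the last common ancestor of $j,l$ lies strictly below that of $j,m$. Otherwise $\tau_{jl}-\tau_{jm}\le0$. These comparisons determine $\mathcal T$.

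By Hoeffding's (1963) inequality for U-statistics, all sample taus are within $\delta/4$ of their targets, except with probability at most $d^2\exp(-\lfloor n/2\rfloor\delta^2/32)$. Thresholding at $\delta/2$ then recovers $\mathcal T$. Hence the upper bounds of Theorem 3.4 hold with the estimated tree once $n$ exceeds a sufficiently large universal multiple of $\delta^{-2}\log(nd)$.

## A Appendix

We use two standard facts.

**(F1)** If $\boldsymbol Z_1,\dots,\boldsymbol Z_N$ are independent in $\mathbb R^r$, then
$$\Big\|\sup_{\boldsymbol z}\Big|\frac1N\sum_{l}\big(\mathbf 1\{\boldsymbol Z_l\le\boldsymbol z\}-\mathbb P(\boldsymbol Z_l\le\boldsymbol z)\big)\Big|\Big\|_2\lesssim\sqrt{r/N}.$$
This follows from symmetrization and the entropy bound for classes of Vapnik–Chervonenkis dimension $r$, neither of which needs identical distributions; see van der Vaart and Wellner (1996, Sections 2.3, 2.6 and 2.14).

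**(F2)** If a smooth one-parameter family has Fisher information at most $I$ on $[\theta,\theta+\delta]$, then the laws of $n$ observations at the endpoints are within $\delta\sqrt{nI}/2$ in total variation. This remains true if only part of the data is observed. Two hypotheses within $1/2$ in total variation, whose targets are $\varepsilon$ apart, force a risk of at least $\varepsilon/4$; see Tsybakov (2009, Chapter 2).

**Proof of Lemma 3.1.**

(1) McNeil and Nešlehová (2009, Section 3) show the following. If the survival function of a random vector in $(0,\infty)^\ell$ depends only on the sum of its nonnegative arguments, then the vector equals $R\boldsymbol S$. Here $R$ is the sum of its components, and the direction $\boldsymbol S$ is independent of $R$ and uniform on the unit simplex.

Let $B$ be a block and let $\boldsymbol Y$ collect the other coordinates of $\boldsymbol X$. By (5), this result applies to the law of $\boldsymbol X_B$ given $\{\boldsymbol Y>\boldsymbol y\}$, whenever this event has positive probability. These events form a generating $\pi$-system. Hence the direction $\boldsymbol S_B$ is uniform and independent of $(R_B,\boldsymbol Y)$. This pair determines $\mathcal F$ and the directions of all other blocks. By induction, the directions are mutually independent and independent of $\mathcal F$.

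(2) It follows that
$$\mathbb P(\boldsymbol U_B\le\boldsymbol u\mid\mathcal F)=\Big(1-\sum_j\varphi_s(u_j)/R_B\Big)_+^{|B|-1}.$$
In particular, $\psi_s(t)=\mathbb E(1-t/R_B)_+^{|B|-1}$, so $R_B\le\varphi_s(0)$ almost surely. The replacement changes the sum to its minimum with $\varphi_s(0)$, which leaves the expression unchanged.

(3) By (5), the difference is the probability that $X_{s1}>z_s$ for all $s$ and that $X_{s2}\le\eta_s$ for some $s$ with $m_s\ge2$. This is nonincreasing in $\boldsymbol z$. ∎

**Proof of Proposition 3.2.**

Let $\varepsilon$ be the supremum over $\mathcal P$. By symmetry, it suffices to show $\tilde C(\boldsymbol u)\ge C(\boldsymbol u)-65\varepsilon$ when $C(\boldsymbol u)>0$. Put $t_{sj}=\varphi_s(u_{sj})$ and $T_s=\sum_jt_{sj}$. Then $\psi_s(T_s)>0$, so $\gamma_s=\tilde\varphi_s\circ\psi_s$ is finite, continuous and increasing on $[0,T_s]$, with $\gamma_s(0)=0$.

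For $m_s\ge2$, let $\eta_s$ be the maximum of the *defects*
$$|\gamma_s(x)+\gamma_s(y)-\gamma_s(x+y)|,\qquad|\ell\gamma_s(x)-\gamma_s(\ell x)|,$$
taken over $x,y\ge0$ and $\ell\in\{2,4,\dots,2^{J_s}\}$ with $x+y\le T_s$ and $\ell x\le T_s$, respectively. Put $\eta_s=0$ if $m_s=1$. We first show that
$$\sum_j\gamma_s(t_{sj})\le\gamma_s(T_s)+16\eta_s.\tag{6}$$

Drop the index $s$. We may assume $m\ge2$ and $T>0$. The function $e(t)=\gamma(t)-t\gamma(T)/T$ has the same defects as $\gamma$, and $e(T)=0$. Let $M=\max|e|$. For $t\le T/2$, we have $|e(t)|\le(M+\eta)/2$. For $t>T/2$, we have $|e(t)|\le|e(T-t)|+\eta$. Hence $M\le(M+\eta)/2+\eta$, that is, $M\le3\eta$.

For $t\in(0,T]$, let $\ell\ge1$ be the largest power of two not exceeding $\min\{m,T/t\}$. Then
$$|e(t)|\le\frac{M+\eta}\ell\le8\eta\Big(\frac1m+\frac tT\Big).$$
Summing over $t=t_1,\dots,t_m$ gives (6).

Next, choose in each group with $\eta_s>0$ a defect of maximal size, and write it as $|\alpha_s-\beta_s|$. Here $\alpha_s$ is $\gamma_s(x)+\gamma_s(y)$ or $\ell\gamma_s(x)$, and $\beta_s\le\gamma_s(T_s)$ is the remaining term. Let $S$ be either $\{s:\alpha_s>\beta_s\}$ or $\{s:\alpha_s<\beta_s\}$. A subscript $S$ on a vector means that its entries outside $S$ are set to zero.

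Form a test point $\boldsymbol u'$ as follows. In a group $s\in S$, its leading entries are $\psi_s(x),\psi_s(y)$ or $\ell$ copies of $\psi_s(x)$, according to the chosen defect. All other entries are one. Then $C$ has the same value at the test points $\boldsymbol u'$ and $\kappa_C\boldsymbol u'$, while $\tilde C$ has the values $\tilde L(\boldsymbol\alpha_S)$ and $\tilde L(\boldsymbol\beta_S)$. Consequently,
$$\tilde L(\boldsymbol z)-\tilde L(\boldsymbol z+\boldsymbol\eta_S)\le2\varepsilon\tag{7}$$
at $\boldsymbol z=\min\{\boldsymbol\alpha_S,\boldsymbol\beta_S\}$. This point is at most $\boldsymbol\gamma=(\gamma_s(T_s))_s$. By Lemma 3.1 (3), (7) holds for all $\boldsymbol z\ge\boldsymbol\gamma$.

Apply (7) sixteen times for each of the two sets $S$. With (6), this gives
$$\tilde C(\boldsymbol u)\ge\tilde L(\boldsymbol\gamma+16\boldsymbol\eta)\ge\tilde L(\boldsymbol\gamma)-64\varepsilon=\tilde C(\kappa_C\boldsymbol u)-64\varepsilon\ge C(\boldsymbol u)-65\varepsilon.\qquad∎$$

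**Proof of Proposition 3.3.**

If no group is active at level $i$, then $\Delta_i=0$. Otherwise, split the first $2^{J_s}$ coordinates of each active group into $2^i$ consecutive blocks of length $2^{J_s-i}$. Let $\pi_l$ exchange the first and the $l$th block in every active group, and put
$$\bar H(\boldsymbol u)=2^{-i}\sum_{l=1}^{2^i}H_n(\pi_l\boldsymbol u).$$

For $\boldsymbol u\in\mathcal P_i$, the event $\{\boldsymbol U\le\pi_l\boldsymbol u\}$ is a lower orthant event for a vector of dimension at most $3q$. For each active group, this vector lists the first coordinate of block $l$ and the maxima over the two halves of that block. For each inactive group, it lists the first coordinate.

Condition on the $\sigma$-fields of Lemma 3.1 for all $n$ observations. The $2^in$ resulting vectors are then independent. Moreover, $\bar H(\boldsymbol u)$ and $\bar H(\kappa_C\boldsymbol u)$ have the same conditional mean, and $\kappa_C\boldsymbol u\in\mathcal P_i$. Applying (F1) conditionally gives
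$$\Big\|\sup_{\boldsymbol u\in\mathcal P_i}|\bar H(\boldsymbol u)-\bar H(\kappa_C\boldsymbol u)|\Big\|_2\lesssim\sqrt{q/(2^in)}.$$
Now $S_n$ is the average of the versions of $\bar H$ obtained by permuting columns within groups. These permutations preserve the law of the sample, so Minkowski's inequality yields the first bound. The second follows in the same way from (F1), applied without conditioning to the first coordinates of the groups. ∎

**Proof of Theorem 3.4, upper bounds.**

(1) Let $A$ be the copula of the $d_v$ selected columns, let $\hat A$ be the minimizer, and put $F_n(w)=S_n([w])$. Since $2^J>d_v/2$, Proposition 3.3 and a geometric sum give $\|W_k(A)\|_2\lesssim\sqrt{k/(nd_v)}$. For any test point $\boldsymbol u$ of the $k$-variate margin, extended by ones,
$$|F_n(A(\boldsymbol u))-F_n(\hat A(\boldsymbol u))|\le W_k(A)+W_k(\hat A)\le2W_k(A)+1/n.\tag{8}$$

Let $N=\lfloor n/(32\log n)\rfloor$. If $N=0$, the claimed bound is trivial. Otherwise, divide $[0,1]$ into $N$ equal cells. The $F_n$-mass of a cell is an average of $n$ independent $[0,1]$-valued variables with mean $1/N$. By Chernoff's bound, all cells have mass at least $1/(2N)$, except with probability at most $Ne^{-n/(8N)}\le n^{-3}$. On this event,
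$$|x-y|\le2|F_n(x)-F_n(y)|+2/N\qquad\text{for all }x,y\in[0,1].$$
Combining this with (8) and Proposition 3.2 gives
$$\|\hat A_{v,k}-A_{v,k}\|_\infty\lesssim W_k(A)+(\log n)/n.$$
The exceptional event contributes at most $n^{-3}$ to the mean squared error.

The same argument covers (4). The entries are almost surely distinct, so $|F_n(F_n^{-1}(y))-y|\le1/(nd_v)$, and (8) holds for this estimator as well.

(2) Fix $\boldsymbol u\in\mathcal P$, and put $w_s=C_s(\boldsymbol u_s)$ and $\hat w_s=\hat C_s(\boldsymbol u_s)$. These agree for patterns of length one. Assign to each other group the level $i$ for which $\boldsymbol u_s$ has length $2^{J_s-i}$.

Change $\boldsymbol w$ into $\hat{\boldsymbol w}$ one level at a time. The points before and after the step at level $i$ are $\kappa_C\boldsymbol u^{(i)}$ and $\kappa_{\hat C}\boldsymbol u^{(i)}$. Here $\boldsymbol u^{(i)}\in\mathcal P_i$ equals $\boldsymbol u_s$ in the groups of level $i$, and carries the current single value in every other group. Therefore
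$$|S_n([\boldsymbol w])-S_n([\hat{\boldsymbol w}])|\le\sum_i\big(\Delta_i(C)+\Delta_i(\hat C)\big).$$
Since $C(\boldsymbol u)=C([\boldsymbol w])$ and $\hat C(\boldsymbol u)=\hat C([\hat{\boldsymbol w}])$, we obtain $|C(\boldsymbol u)-\hat C(\boldsymbol u)|\le W(C)+W(\hat C)$. Proposition 3.2 now yields
$$\|\hat C-C\|_\infty\le65\,(2W(C)+1/n).$$
Finally, $\|W(C)\|_2\lesssim\sqrt{q/n}$ by Proposition 3.3, and the error never exceeds one. ∎

**Proof of Theorem 3.4, lower bounds.**

It suffices to consider $\mathcal N_\infty(\mathcal T)$ and estimators with values in $[0,1]$.

*Step 1: a family with little information.* For $\lambda\ge1$ and $\theta\in[0,1)$, let
$$\psi_{\theta,\lambda}(t)=\Big(\frac{1-\theta}{e^t-\theta}\Big)^{1/\lambda}.$$
This is the Laplace transform of $V=1/\lambda+\mathrm{NB}(1/\lambda,\theta)$, where $\mathrm{NB}(x,\theta)$ has masses proportional to $\Gamma(x+j)\theta^j/j!$, $j\in\mathbb N_0$. We have $\mathbb EV=1/(\lambda(1-\theta))$. For $\theta\le\theta'$,
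$$\varphi_{\theta,\lambda}(\psi_{\theta',\lambda}(t))=\log\frac{e^t-\beta}{1-\beta},\qquad\beta=\frac{\theta'-\theta}{1-\theta},$$
which has a completely monotone derivative. The same is true of $-\log\psi_{\theta,\lambda}$.

Give the fork $v$ the generator $\psi_{\theta,\lambda}$ with $\theta\in[1/4,1/2]$. Give all forks below $v$ the generator $\psi_{3/4,\lambda}$, and all remaining forks $e^{-t}$. The result lies in $\mathcal N_\infty(\mathcal T)$, and the leaves below $v$ are independent of the others.

Reveal the frailties in (3). Only three kinds of factors of the joint density depend on $\theta$.

- The law of $V=V_v$ has information $1/(\lambda\theta(1-\theta)^2)\lesssim1/\lambda$.
- Given $V$, a child fork has frailty $V+\mathrm{NB}(V,\beta)$, with $\beta\in[1/2,2/3]$ and $|\partial_\theta\beta|\le1$. Its information is $\lesssim V$.
- Given $V$, a child leaf has score $(V-(V+1)Y)/(1-\theta)$, where $Y=e^{-E_j/V}\sim\mathrm{Beta}(V,1)$. Its information is $V/((V+2)(1-\theta)^2)\lesssim V$.

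The total information in one observation is therefore
$$I\lesssim d_v/\lambda.\tag{9}$$

Let $y_m(\theta)$ be the value of the $m$-variate copula generated by $\psi_{\theta,\lambda}$ at $(2^{-1/\lambda},\dots,2^{-1/\lambda})$, where $m\ge2$. With $x=2-\theta\in[1,2]$, a direct calculation gives
$$y_m(\theta)=\Big(1+\sum_{j=0}^{m-1}x^j\Big)^{-1/\lambda}.$$
Chebyshev's sum inequality gives $\sum_jjx^j\ge\frac{m-1}2\sum_jx^j$. Also $1+\sum_jx^j\le\frac32\sum_jx^j$. Hence
$$y_m\ge2^{-m/\lambda},\qquad(\log y_m)'\ge\frac{m-1}{6\lambda}\ge\frac m{12\lambda}.\tag{10}$$

*Step 2: the term $\sqrt{k/(nd_v)}$.* Take $\lambda=m=k$, so that $y_k'\ge1/24$. Compare $\theta=1/4$ with $\theta=1/4+\delta$, where $\delta=c_0\sqrt{k/(nd_v)}$ and $c_0\le1/4$ is a small universal constant. By (9) and (F2), the risk is at least $\delta/96$.

*Step 3: the entire copula.* Give each of the $q_0$ forks $s$ whose children are all leaves the generator $\psi_{\theta_s,\lambda_s}$, with
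$$\lambda_s=q_0d_s,\qquad\theta_s=\tfrac14+\delta\sigma_s,\qquad\sigma_s\in\{0,1\},\qquad\delta=c_0\min\{1,\sqrt{q_0/n}\}.$$
Give all other forks $e^{-t}$. The resulting copula $C_{\boldsymbol\sigma}$ is a product over these $q_0$ forks and any remaining leaves. By (9) and (F2), hypotheses that differ in one $\sigma_s$ are within $1/2$ in total variation.

Let $\boldsymbol\sigma,\boldsymbol\sigma'$ have Hamming distance $H$. After possibly exchanging them, $S=\{s:\sigma_s>\sigma_s'\}$ has at least $H/2$ elements. Evaluate both copulas at $2^{-1/\lambda_s}$ on the leaves of each $s\in S$ and at one elsewhere. By (10), the smaller value is at least $1/2$, and the logarithm of the ratio is at least $|S|\delta/(12q_0)$. Thus
$$\|C_{\boldsymbol\sigma}-C_{\boldsymbol\sigma'}\|_\infty\ge\delta H/(48q_0).$$
Assouad's lemma (Tsybakov 2009, Theorem 2.12) shows that every estimator of $\boldsymbol\sigma$ has expected Hamming error at least $q_0/4$ under some hypothesis. Applying this to the $C_{\boldsymbol\sigma}$ nearest to a given estimator yields a risk $\gtrsim\delta$.

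*Step 4: the term $(\log n)/n$.* Partition $[0,1]$ into consecutive intervals $I_1,\dots,I_r$. Let $O$ be the copula obtained by choosing $I_l$ with probability $|I_l|$ and drawing $d$ independent uniform points from it. Give all forks the generator
$$\psi_M(t)=\sum_l|I_l|\exp(-M^lt).\tag{11}$$
Given the frailty $V=M^l$, the coordinates are $g_M(E_j)$, where $g_M(x)=\psi_M(x/M^l)$. As $M\to\infty$, $g_M$ converges to $\inf I_l+|I_l|e^{-x}$ locally uniformly on $(0,\infty)$, and so does its derivative to that of the limit. The density of $g_M(E_j)$ therefore converges to $1/|I_l|$ in the interior of $I_l$. By Scheffé's lemma, the copulas converge to $O$ in total variation. Since $n$ and $d$ are fixed and the loss is bounded, we may use finitely many such $O$ as hypotheses.

Divide $[0,1]$ into $N=1+\lceil2n/\log n\rceil\le3n/\log n$ equal cells. Independently for each cell, toss a fair coin to decide whether to split it into two halves. At the midpoint of a cell, the two decisions give values of the bivariate diagonal that differ by $1/(4N)$.

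Each observation lies in a single, uniformly chosen cell, and the coin of an empty cell is independent of the data. The number $Z$ of empty cells has mean
$$\mu=N(1-1/N)^n\ge Nn^{-1/2}\ge1,$$
and $\mathbb EZ^2\le\mu+\mu^2$. Hence $\mathbb P(Z>0)\ge1/2$, and the Bayes risk is at least $1/(16N)\gtrsim(\log n)/n$. Together with Step 2, this proves Part (1). ∎

**Proof of Lemma 4.1.**

(1) Augment $\boldsymbol U$ by the frailties and by the auxiliary variables described below. The joint density $f_{\boldsymbol\theta}$ has one factor for the root and one for each edge. The parameter $\theta_v$ enters only the factor that generates $V_v$ and the $d_v$ factors of its children.

We check that the score of each factor has all moments, locally uniformly in $\boldsymbol\theta$. We use that $\log V_v$ has all moments in each family.

*Leaves.* The conditional distribution function is $\exp(-V\varphi_\theta)$. The score is therefore $h'(X)-Vh(X)$, where $X=E_j/V$. For all five families, $|h(t)|/t+|h'(t)|\le K(1+|\log t|)$. The score is thus bounded in absolute value by $K(1+E_j)(1+|\log E_j|+|\log V|)$.

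*Roots.* The score is bounded by $KV$ for the geometric and logarithmic laws, and by $K(1+|\log V|)$ for the gamma and Sibuya laws. The stable law is covered by the Gumbel edges below, with $x=1$ and $\alpha=1/\theta$.

*Ali–Mikhail–Haq and Frank edges.* Here $V_w$ is a sum of $V_v$ independent positive integers, which we reveal. In the first family they are geometric with ratio $(\theta_w-\theta_v)/(1-\theta_v)$. In the second they have masses
$$\Big|\binom\alpha j\Big|\frac{(1-e^{-\theta_w})^j}{1-e^{-\theta_v}},\qquad\alpha=\theta_v/\theta_w;$$
see Hofert (2011). A summand equal to $j$ has score at most $Kj$ in absolute value. The summands and $V_v$ have exponential tails, so all moments are finite.

*Gumbel edges.* Given $V_v=x$, the Laplace transform of $V_w$ is $\exp(-xt^\alpha)$, with $\alpha=\theta_v/\theta_w$. By Kanter (1975),
$$V_w=x^{1/\alpha}\,\frac{\sin(\alpha\Omega)\,\sin((1-\alpha)\Omega)^{(1-\alpha)/\alpha}}{(\sin\Omega)^{1/\alpha}}\,E^{-(1-\alpha)/\alpha},$$
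where $\Omega$ is uniform on $(0,\pi)$ and $E$ is independent and standard exponential. Reveal $\Omega$. Then $\log V_w=\mu-\sigma\log E$ is a location-scale family with $\sigma=(1-\alpha)/\alpha$ and $|\partial_\alpha\mu|\le K(1+|\log x|+|\log\sin\Omega|)$. Its score is bounded by
$$K(1+E)(1+|\log E|+|\log x|+|\log\sin\Omega|).$$
The conditional $r$th moment is therefore at most $K_r(1+|\log x|)^r$.

*Clayton edges.* Multiply the preceding law of $(\Omega,V_w)$ by $e^{x-V_w}$. This gives the required Laplace transform $\exp(-x((1+t)^\alpha-1))$. The multiplier is free of $\alpha$, so the score is the same function as before. The multiplier is also at most $e^x$. Bounding the $r$th moment by the square root of the $2r$th gives $K_re^{x/2}(1+|\log x|)^r$. This is integrable under $\Gamma(1/\theta_v,1)$.

Given $V_v$, the scores of the $d_v$ children are independent and centered. The Marcinkiewicz–Zygmund inequality thus gives $\mathbb E|\partial_{\theta_v}\log f_{\boldsymbol\theta}|^r\le K_rd_v^{r/2}$, locally uniformly in $\boldsymbol\theta$.

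The reverse triangle inequality in $L^r$ of the hidden variables shows that
$$\|c_{\boldsymbol\theta'}^{1/r}-c_{\boldsymbol\theta}^{1/r}\|_{L^r}\le\|f_{\boldsymbol\theta'}^{1/r}-f_{\boldsymbol\theta}^{1/r}\|_{L^r}.$$
For nearby parameters differing only in coordinate $v$, the right-hand side is at most $K_r\sqrt{d_v}\,|\theta_v'-\theta_v|$. Divide by the increment and apply Fatou's lemma.

(2) Write $A_\theta$ for the bivariate copula of the family. With $s=\varphi_\theta(a)$ and $t=\varphi_\theta(b)$,
$$\partial_\theta A_\theta(a,b)=\psi_\theta'(s+t)\big(h(s)+h(t)-h(s+t)\big).$$
As $h$ is not linear, this is nonzero for some $(a,b)\in(0,1)^2$. Distinct parameters also give distinct copulas. By compactness, there is a finite subset of $(0,1)^2$ that always contains a point $(a,b)$ with
$$\varepsilon:=|A_{\theta_v}(a,b)-A_{\theta_v'}(a,b)|\ge c|\theta_v-\theta_v'|.$$

Label one leaf below each child of $v$ by $1,\dots,d_v$. Put $N=\lfloor d_v/2\rfloor$ and
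$$D=\frac1N\sum_{l=1}^N\big(\mathbf 1\{U_{2l-1}\le a,\,U_{2l}\le b\}-\mathbf 1\{U_{2l-1}\le A_{\theta_v}(a,b)\}\big).$$
Define $D'$ in the same way with $\theta_v'$. Lemma 3.1 gives $\mathbb E_{\boldsymbol\theta}D=0$ and $\mathbb E_{\boldsymbol\theta}D^2\le1/N$, and likewise for $D'$ under $\boldsymbol\theta'$.

The variable $|D-D'|$ is the fraction of the $U_{2l-1}$ in an interval of length $\varepsilon$. This interval lies in a fixed compact subset of $(0,1)$, on whose square the bivariate densities are bounded. Hence $|\mathbb E_{\boldsymbol\theta'}D|=\varepsilon$ and $\mathbb E_{\boldsymbol\theta'}(D-D')^2\le\varepsilon/N+K\varepsilon^2$.

With $\rho=\int\sqrt{c_{\boldsymbol\theta}c_{\boldsymbol\theta'}}$, the Cauchy–Schwarz inequality gives
$$\varepsilon^2\le4(1-\rho)\big(\mathbb E_{\boldsymbol\theta}D^2+\mathbb E_{\boldsymbol\theta'}D^2\big)\le K(1-\rho)(1/N+\varepsilon^2).$$
Thus $1-\rho\ge c\min\{1,d_v\varepsilon^2\}$ for every $v$. ∎

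**Proof of Theorem 4.2.**

For the lower bound, take two interior points of $\Theta$ that differ by $c/\sqrt{nd_v}$ in coordinate $v$. Apply (F2) and Lemma 4.1 (1) with $r=2$.

For the upper bound, we follow the method of Ibragimov and Has'minskii (1981). Let $Z(\boldsymbol z)$ be the likelihood ratio of the sample between $\boldsymbol\theta+(z_v/\sqrt{nd_v})_v$ and the true $\boldsymbol\theta$. Cover the rescaled parameter set by grid cubes $Q$ of a fixed small side length. Since $nd_v\ge1$, this length can be chosen so that the corresponding parameters stay in a fixed compact subset of $\Theta^\circ$. There are at most $K(nd)^{p/2}$ cubes, and $|\boldsymbol z|^2\le Knd$ on them.

Fix an even $r>p$. Lemma 4.1 and the Marcinkiewicz–Zygmund inequality for the $n$ centered scores give
$$\mathbb E_{\boldsymbol\theta}|\nabla Z^{1/r}(\boldsymbol z)|^r\le K,\qquad\mathbb E_{\boldsymbol\theta}Z^{1/2}(\boldsymbol z)\le\exp(-c\min\{n,|\boldsymbol z|^2\}).$$
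Let $b_Q\le1$ be the supremum of the last bound over $Q$.

Suppose that $Z\ge1$ somewhere in $Q$ and that $\|\nabla Z^{1/r}\|_{L^r(Q)}\le M$, where $M\ge1$. By Morrey's inequality, $Z^{1/r}$ is Hölder continuous on $Q$ with exponent $1-p/r$ and constant $KM$. It is therefore at least $1/2$ on a set of volume $cM^{-\nu}$, where $\nu=pr/(r-p)$. In particular, $\int_QZ^{1/2}\ge cM^{-\nu}$. Markov's inequality, with $M=b_Q^{-1/(r+\nu)}$, yields
$$\mathbb P_{\boldsymbol\theta}\Big(\sup_QZ\ge1\Big)\le K(M^{-r}+M^\nu b_Q)\le Kb_Q^{r/(r+\nu)}.$$

The rescaled estimator $\hat{\boldsymbol z}$ satisfies $Z(\hat{\boldsymbol z})\ge1$. Summing over the cubes, we obtain
$$\sum_vnd_v\,\mathbb E_{\boldsymbol\theta}(\hat\theta_v-\theta_v)^2=\mathbb E_{\boldsymbol\theta}|\hat{\boldsymbol z}|^2\le K+K(nd)^{p/2+1}e^{-cn}.$$
The right-hand side is bounded once $n$ exceeds a sufficiently large multiple of $\log d$. ∎

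**Proof of Theorem 5.1.**

(1) Both targets are margins of $C$, so consider $k$ coordinates, where $2\le k\le d$. The empirical copula depends only on ranks, so for the upper bound we may assume uniform margins. Copulas are 1-Lipschitz in each argument. The error of the empirical copula is therefore at most the error of the $k$-variate empirical distribution function plus the $k$ errors of the marginal ones. By (F1), this is $\lesssim\sqrt{k/n}+k/\sqrt n$.

For the lower bound, give all forks the same generator $\psi$, with frailty $V$. The vector $Y_j=V/E_j$, $j=1,\dots,d$, has distribution function $\psi(\sum_j1/y_j)$. It thus has continuous margins and the required copula. Its conditional law given $V$ does not depend on $\psi$. Hence the data carry no more information than the $n$ frailties.

Take $\psi$ from (11), with $I_1=[0,a]$ and $I_2=(a,1]$. Compare $a=1/2$ with $a=1/2+\delta$, where $\delta=1/(8\sqrt n)$. By (F2) for the Bernoulli family, the two samples are within $1/2$ in total variation for every $M>1$.

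As $M\to\infty$, the $k$-variate margin at $(1/2,\dots,1/2)$ tends to $\frac12(2a)^{-(k-1)}$. The two limits differ by
$$\tfrac12\big(1-(1+2\delta)^{-(k-1)}\big)\ge\frac{(k-1)\delta}{1+2(k-1)\delta}\gtrsim\min\{1,k/\sqrt n\},$$
and (F2) gives the claim.

(2) Use the same vector $\boldsymbol Y$ with $\psi=\psi_\theta$. By the proof of Lemma 4.1, the information in $V$, augmented by $\Omega$ in the Gumbel case, is bounded by a constant that does not depend on $d$. Apply (F2) to two parameters at distance $c/\sqrt n$. ∎
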